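\documentclass{amsart}
\usepackage{amssymb}
\newcommand\Id{\operatorname{Id}}
\newcommand\Diff{\operatorname{Diff}}
\newcommand\dv{\operatorname{div}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Cinf{{\mathcal C}^{\infty}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the absence of super-exponential decay]
{A short proof of the absence of super-exponentially decaying
eigenfunctions in pinched negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and statement of results}

Let $(X,g)$ be a complete, simply connected Riemannian manifold. Assume
that its sectional curvatures satisfy $-a^2\leq K\leq -b^2$, where
$a\geq b>0$, and that the covariant derivative $\nabla R$ of its
curvature tensor is bounded. We write $\Delta=-\dv\nabla$ for the
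Laplacian, $r$ for the distance from a point $o\in X$, and $S(t)$ for
the sphere $\{r=t\}$. This note gives an elementary proof of the
following theorem of Vasy and Wunsch \cite{VW}.

\begin{thm}\label{thm:eigen}
Let $\lambda\in\mathbb C$. A solution of $\Delta\psi=\lambda\psi$ on $X$
with $e^{\alpha r}\psi\in L^2(X)$ for every $\alpha$ vanishes
identically.
\end{thm}

In \cite{VW}, which extends work of Mazzeo \cite{Mazzeo}, all covariant
derivatives of $R$ are assumed bounded. The proof there combines a
positive commutator estimate with semiclassical elliptic regularity to
show that $\psi$ has compact support. It then invokes the local unique
continuation theorem \cite[Theorem~17.2.1]{Hor}.

We replace these steps by one pointwise inequality. An explicit vector
field, quadratic in $e^{\alpha r}\psi$ and its gradient, has
non-negative divergence for large $\alpha$, so its flux through $S(t)$
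is non-decreasing in $t$. If $\psi$ is not identically zero on a given
sphere, the flux through that sphere is positive for large $\alpha$,
and $\psi$ cannot decay as assumed. Since any sphere will do, no unique
continuation theorem is needed. Nor do we need an operator calculus, a
Carleman estimate, or bounds on the second derivatives of $\psi$.

The same inequality gives the theorem of \cite{VW} for systems. Here
bounded geometry is understood as in \cite[Appendix~1]{Shubin}, and
$\Diff^2(X,E)$ consists of the second order operators whose
coefficients, in normal coordinates and the given trivializations of
$E$, are uniformly bounded together with all their derivatives.

\begin{thm}\label{thm:system}
Assume also that $X$ has bounded geometry, and let $E\to X$ be a vector
bundle of bounded geometry. Let $P\in\Diff^2(X,E)$ have the same
principal symbol as $\Delta\Id$. If $P\psi\in\Cinf_c(X,E)$ and
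$e^{\alpha r}\psi\in L^2(X,E)$ for every $\alpha$, then
$\psi\in\Cinf_c(X,E)$. More precisely, if $P\psi$ vanishes for $r>r_1$,
where $r_1\geq0$, then so does $\psi$.
\end{thm}

Both results follow from a lower bound which holds on every annulus.

\begin{thm}\label{thm:lower}
Let $r_0>0$, and let $u$ be a smooth function on $\{r\geq r_0\}$, with
values in a real Hilbert space, such that
\begin{equation}\label{eq:ineq}
|\Delta u|\leq C_0(|u|+|\nabla u|)
\end{equation}
for some constant $C_0$. If $u$ is not identically zero on $S(r_0)$,
there are $\alpha,c>0$ with
\begin{equation*}
\int_{t<r<t+1}|u|^2\geq c\,e^{-2\alpha t}\quad\text{for all }t\geq r_0.
\end{equation*}
In particular $e^{\alpha r}u$ is not square integrable.
\end{thm}

The ingredients have a long history. The use of the weight
$e^{\alpha r}$ together with the uniform convexity of the spheres comes
from \cite{Mazzeo,VW}. Making a monotone flux positive by means of a
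large parameter is Kato's method \cite{Kato}. It was developed on
manifolds by Kumura \cite{Kumura} and Liu \cite{Liu}, for ends on which
$\Delta r$ converges at a prescribed rate. Our vector field is of
Rellich type and is closest to the one behind
\cite[Proposition~3.3]{Kumura}; see also \cite[Section~8]{RT}, where
Carleman inequalities are derived from identities of this kind. We
differ from \cite{Kumura} in putting the mean curvature of the spheres
into the multiplier, as the commutant of \cite{VW} does. This is what
allows Kato's method to work when $\Delta r$ has no limit. Related
vanishing theorems are proved by commutator methods in \cite{IS}, under
other conditions at infinity, and by Carleman estimates in \cite{DPV},
for warped products.

\section{The proofs}

We work in $\{r\geq r_0\}$. Let $N=\nabla r$, and let a prime denote
differentiation along $N$. Let $H=\nabla N$ be the Hessian of $r$,
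viewed as a symmetric endomorphism, and put $m=\tr H=\dv N$. Until
$\alpha$ is fixed, the constants denoted by $C$ or implied by
$O(\cdot)$ depend only on $X$, $o$, $r_0$ and $C_0$.

We have $HN=0$, and by the Hessian comparison theorem
\cite[Chapter~6]{Petersen} the eigenvalues of $H$ on $N^\perp$ lie
between $b\coth br$ and $a\coth ar$. Thus $H$ is bounded and
\begin{equation}\label{eq:convex}
\langle H\xi,\xi\rangle\geq b\big(|\xi|^2-\langle\xi,N\rangle^2\big),
\quad \xi\in TX.
\end{equation}
The only other geometric fact we need is the following. It is taken in
\cite{VW} as a consequence of bounded geometry, and its analogue for
Busemann functions is well known (see \cite[Appendix~A]{Ham} and the
references there). We include a proof for completeness.

\begin{lemma}\label{lemma:m}
The functions $m$ and $|\nabla m|$ are bounded on $\{r\geq r_0\}$.
\end{lemma}

\begin{proof}
The tensor $R$ is bounded because $K$ is. As $H$ is bounded, so is $m$,
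and so is $m'$ by the Riccati equation $\nabla_NH=-H^2-R(\cdot,N)N$.

Any vector tangent to a sphere extends to a field $Y$ which is tangent
to the spheres and independent of $r$ in polar coordinates. Then
$[N,Y]=0$, so $\nabla_NY=HY$, and $|Y|'\geq b|Y|$ by \eqref{eq:convex}.
Put $T=\nabla_YH$. Differentiating the Riccati equation along $Y$ gives
\begin{equation*}
\nabla_NT+HT+TH=[R(N,Y),H]-\nabla_Y\big(R(\cdot,N)N\big)=O(|Y|),
\end{equation*}
since $R$, $\nabla R$ and $\nabla N=H$ are bounded. Because $H\geq0$,
the Hilbert--Schmidt product $\langle HT+TH,T\rangle$ is non-negative.
Hence $|T|'\leq C|Y|\leq (C/b)|Y|'$ almost everywhere along each ray.
Enlarge $C$ so that $|\nabla H|\leq C/b$ on the compact set $S(r_0)$.
Integration then gives $|T|\leq (C/b)|Y|$ for $r\geq r_0$, and
$Ym=\tr T$.
\end{proof}

Now let $u$ satisfy \eqref{eq:ineq}. For $\alpha\geq1$, put
$v=e^{\alpha r}u$ and
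\begin{equation*}
J=\big(2v'+(m-b)v\big)\nabla v+\big(\alpha^2|v|^2-|\nabla v|^2\big)N.
\end{equation*}
Products of vector-valued quantities are inner products in the target
space. Thus $J$ is a real vector field, and the identities below may be
checked for real-valued $v$ and then summed over components.

\begin{lemma}\label{lemma:div}
For all sufficiently large $\alpha$, $\dv J\geq0$ on $\{r\geq r_0\}$.
\end{lemma}

\begin{proof}
Put $w=(|\nabla v|^2+\alpha^2|v|^2)^{1/2}$, so that $|v|\leq w/\alpha$
and $|v'|\leq w$. Since $e^{\alpha r}\nabla u=\nabla v-\alpha vN$,
\eqref{eq:ineq} gives $e^{\alpha r}\Delta u=O(w)$. Therefore
\begin{equation}\label{eq:v}
\alpha^2v-\Delta v=2\alpha v'+\alpha mv-e^{\alpha r}\Delta u
=2\alpha v'+O(w).
\end{equation}
The product rule and the formula $\nabla(v')=H\nabla v+\nabla_N\nabla v$
give
\begin{align*}
\dv\big(2v'\nabla v-|\nabla v|^2N\big)
&=-2v'\Delta v+2\langle H\nabla v,\nabla v\rangle-m|\nabla v|^2,\\
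\dv\big(\alpha^2|v|^2N\big)&=2\alpha^2vv'+m\alpha^2|v|^2,\\
\dv\big((m-b)v\nabla v\big)
&=(m-b)\big(|\nabla v|^2-v\Delta v\big)+v\langle\nabla m,\nabla v\rangle.
\end{align*}
Adding these, we find
\begin{equation*}\begin{split}
\dv J={}&\big(2v'+(m-b)v\big)(\alpha^2v-\Delta v)
+v\langle\nabla m,\nabla v\rangle\\
&+2\langle H\nabla v,\nabla v\rangle+b\big(\alpha^2|v|^2-|\nabla v|^2\big).
\end{split}\end{equation*}
By \eqref{eq:v} and Lemma~\ref{lemma:m}, the first line on the right is
at least $4\alpha|v'|^2-Cw|v'|-Cw^2/\alpha$. By \eqref{eq:convex}, the
second is at least $bw^2-2b|v'|^2\geq bw^2-2bw|v'|$. Thus, with a new
constant $C$,
\begin{equation*}
\dv J\geq 4\alpha|v'|^2-Cw|v'|+\Big(b-\frac C\alpha\Big)w^2
\geq\Big(b-\frac C\alpha-\frac{C^2}{16\alpha}\Big)w^2,
\end{equation*}
which is non-negative for large $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $F(t)=\int_{S(t)}\langle J,N\rangle$. By Lemma~\ref{lemma:div} and
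the divergence theorem, $F$ is non-decreasing on $[r_0,\infty)$ when
$\alpha$ is large. With $\nabla_S$ the gradient along the spheres,
\begin{equation}\label{eq:flux}
e^{-2\alpha t}F(t)=\int_{S(t)}\Big(|\alpha u+u'|^2+\alpha^2|u|^2
+(m-b)u(\alpha u+u')-|\nabla_Su|^2\Big).
\end{equation}
For $t=r_0$ this is a quadratic polynomial in $\alpha$ with leading
coefficient $2\int_{S(r_0)}|u|^2>0$. We can therefore fix $\alpha$ so
large that $F(t)\geq F(r_0)>0$ for all $t\geq r_0$. As $m$ is bounded,
\eqref{eq:flux} now gives $c>0$ such that
\begin{equation}\label{eq:sphere}
\int_{S(t)}\big(|u|^2+|\nabla u|^2\big)\geq c\,e^{-2\alpha t},
\quad t\geq r_0.
\end{equation}

It remains to remove the gradient, which is done by Caccioppoli's
inequality. Let $\eta$ be Lipschitz, compactly supported, and zero on
$S(r_0)$. Integration by parts and \eqref{eq:ineq} give
\begin{equation}\label{eq:cacc}\begin{split}
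\int\eta^2|\nabla u|^2
&=\int\big(\eta^2u\Delta u-2\eta u\langle\nabla\eta,\nabla u\rangle\big)\\
&\leq\frac12\int\eta^2|\nabla u|^2+C\int(\eta^2+|\nabla\eta|^2)|u|^2.
\end{split}\end{equation}
Take for $\eta$ the piecewise linear function of $r$ which is $0$
outside $(t,t+1)$ and $1$ on the middle third of this interval. Then
\begin{equation*}
\int_{t+1/3<r<t+2/3}\big(|u|^2+|\nabla u|^2\big)
\leq C\int_{t<r<t+1}|u|^2,
\end{equation*}
and \eqref{eq:sphere}, integrated over the middle third, yields the
claimed bound. Taking $t=r_0,r_0+1,\dots$ and summing shows that
$\int e^{2\alpha r}|u|^2=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eigen}]
The function $\psi$ is smooth by local elliptic regularity, takes values
in $\mathbb C=\mathbb R^2$, and satisfies \eqref{eq:ineq} with
$C_0=|\lambda|$. By Theorem~\ref{thm:lower} it vanishes on $S(r_0)$ for
every $r_0>0$, hence everywhere.
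\end{proof}

For systems, we only have to write a section as a vector-valued
function.

\begin{proof}[Proof of Theorem~\ref{thm:system}]
Again $\psi$ is smooth. Bounded geometry provides the following
\cite[Appendix~1]{Shubin}: a locally finite cover of $X$ by normal
coordinate balls $U_i$, with multiplicity at most some $M$; a partition
of unity $\varphi_i\in\Cinf_c(U_i)$ with uniformly bounded derivatives;
and trivializations of $E$ over the $U_i$ whose transition matrices are
uniformly bounded together with their derivatives. Let
$\psi_i:U_i\to\mathbb C^k$ represent $\psi$, and set
$u=(\varphi_i\psi_i)_i$. This is a smooth function on $X$ with values in
$\ell^2(\mathbb N;\mathbb C^k)$, and $e^{\alpha r}u\in L^2$ for every
$\alpha$.

At each point $x$ some $\varphi_j$ is at least $1/M$, and
$\psi_j=u_j/\varphi_j$ near $x$. Using the transition matrices we get,
on each $U_i$ and with a constant independent of $i$,
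\begin{equation*}
|\psi_i|\leq C|u|,\qquad |\nabla\psi_i|\leq C(|u|+|\nabla u|).
\end{equation*}
In each trivialization, $P-\Delta\Id$ is a first order operator with
uniformly bounded coefficients. So for $r>r_1$, where $P\psi=0$, we have
$|\Delta(\varphi_i\psi_i)|\leq C(|\psi_i|+|\nabla\psi_i|)$. At most $M$
indices contribute at any point, hence $u$ satisfies \eqref{eq:ineq}
there. By Theorem~\ref{thm:lower}, $u$ vanishes on $S(r_0)$ for every
$r_0>r_1$, and therefore so does $\psi$.
\end{proof}

\begin{rem}
Like that of \cite{VW}, the argument applies to a single end. Consider a
complete end $[r_0,\infty)\times\Sigma$ with metric $dr^2+g_r$, on which
\eqref{eq:convex} holds and $m$ and $\nabla m$ are bounded. If $\Sigma$
is compact, the proof of Theorem~\ref{thm:lower} is unchanged.

If $\Sigma$ is not compact, a solution of \eqref{eq:ineq} with
$e^{\alpha r}u\in L^2$ for all $\alpha$ still vanishes. To see this,
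choose compactly supported Lipschitz functions $\theta_j\geq0$
increasing to $1$, with $\sup|\nabla\theta_j|\to0$. Applying
\eqref{eq:cacc} with $\eta=\theta_je^{\alpha r}\min(r-r_0,1)$ shows that
$e^{\alpha r}\nabla u$ is square integrable on $\{r>t\}$ for each
$t>r_0$, so $J$ is integrable there. For almost every $t$, both $u$ and
$\nabla u$ are square integrable on $\{r=t\}$. For such $t$, integrating
$\theta_j\dv J\geq0$ over $\{r>t\}$ and letting $j\to\infty$ gives
$F(t)\leq0$ for all large $\alpha$. By \eqref{eq:flux}, $u=0$ on
$\{r=t\}$, and by continuity $u=0$ on the whole end.
\end{rem}

\end{document}
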